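\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.75cm,right=2.75cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}

\title[Competitive Bose systems in dimension four]{Infinitely many positive solutions to competitive Bose systems with critical growth in dimension four, without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Bose--Einstein system
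\[
-\Delta u+\la_1u=\mu_1u^3+\beta uv^2,\qquad
-\Delta v+\la_2v=\mu_2v^3+\beta u^2v,\qquad u,v\in H^1_0(\Omega),
\]
has infinitely many positive solutions on every bounded smooth domain $\Omega\subset\R^4$. Here $\mu_1,\mu_2>0$, $\la_1,\la_2\in(-\Lambda_1,0)$ with $\Lambda_1$ the first Dirichlet eigenvalue, and $\beta$ is any number below an explicit negative threshold. We assume no symmetry of the domain or of the coefficients, and no nondegeneracy. One component is close to a ground state of the single equation, and the other has an arbitrarily large number of peaks.
\end{abstract}
\maketitle

\section{Introduction and main results}

We consider the system
\begin{equation}\label{sys}
\begin{cases}
-\Delta u+\la_1u=\mu_1u^3+\beta uv^2&\text{in }\Omega,\\
-\Delta v+\la_2v=\mu_2v^3+\beta u^2v&\text{in }\Omega,\\
u=v=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
on a bounded smooth domain $\Omega\subset\R^4$. We write $\Lambda_1$ for the first Dirichlet eigenvalue of $-\Delta$ in $\Omega$, and we assume
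\[
\la_1,\la_2\in(-\Lambda_1,0),\qquad \mu_1,\mu_2>0,\qquad \beta<0.
\]
The system governs the standing waves of a mixture of two Bose--Einstein condensates, in which each species attracts itself and repels the other. In dimension four the cubic terms have critical Sobolev growth. A solution is \emph{positive} if $u>0$ and $v>0$ in $\Omega$.

If one component vanishes, the other solves
\begin{equation}\label{single}
-\Delta w+\la_iw=\mu_iw^3,\qquad w\in H^1_0(\Omega).
\end{equation}
By Brezis and Nirenberg \cite{BN}, this equation has positive ground states. We denote the set of these by $\cS_i$ and their energy by $E_i$. Chen and Zou \cite{CZ} proved that \eqref{sys} has a positive least energy solution for every $\beta<0$.

We ask whether competition produces \emph{infinitely many} positive solutions. In dimension at most three, Dancer, Wei and Weth \cite{DWW} proved that it does when $\la_1=\la_2$, $\mu_1=\mu_2$ and $\beta\le-\sqrt{\mu_1\mu_2}$. They also proved that positive solutions are a priori bounded when $\beta>-\sqrt{\mu_1\mu_2}$. Their multiplicity proof rests on the symmetry $(u,v)\mapsto(v,u)$. To our knowledge, on general domains of dimension at least two, the question has remained open both for unequal coefficients and for critical growth. We answer it in the critical dimension. Set
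\[
\beta_0:=\max\left\{\frac{\mu_2\la_1}{\Lambda_1+\la_2},\ \frac{\mu_1\la_2}{\Lambda_1+\la_1}\right\}<0.
\]

\begin{theorem}\label{Th1}
Let $\Omega\subset\R^4$ be any bounded smooth domain, $\la_1,\la_2\in(-\Lambda_1,0)$ and $\mu_1,\mu_2>0$. For every $\beta\le\beta_0$, system \eqref{sys} has a sequence of positive solutions whose energies tend to $+\infty$.
\end{theorem}

\begin{remark}
If $\la_1+\la_2>-\Lambda_1$, then $\beta_0>-\sqrt{\mu_1\mu_2}$. In this case Theorem \ref{Th1} covers all $\beta\le-\sqrt{\mu_1\mu_2}$, and also an interval of couplings for which there are a priori bounds in lower dimensions. Moreover $\beta_0\to0$ as $\la_1\to0$ with $\la_2$ fixed.
\end{remark}

Theorem \ref{Th1} follows from a more precise result, in which $\la_1$ may depend on $x$.

\begin{theorem}\label{Th2}
Let $a\in C^1(\overline\Omega)$ be such that $-\Delta+a$ is coercive on $H^1_0(\Omega)$ and $a<0$ on $\partial\Omega$. Let $\la_2\in(-\Lambda_1,0)$, $\mu_1,\mu_2>0$ and $\beta\le0$, and assume that
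\begin{equation}\label{hyp}
\max_{\overline\Omega}\,(a-\beta v^2)>0\qquad\text{for every }v\in\cS_2.
\end{equation}
Then, for every sufficiently large integer $k$, system \eqref{sys} with $a(x)$ in place of $\la_1$ has a positive solution $(u_k,v_k)$ with energy $E_2+\frac{8\pi^2}{3\mu_1}k+o(1)$. As $k\to\infty$, we have $\dist(v_k,\cS_2)\to0$ in $H^1_0(\Omega)$ and
\[
\bigg\|u_k-\sqrt{\frac8{\mu_1}}\sum_{i=1}^k\frac{\e_{i,k}}{\e_{i,k}^2+|x-\xi_{i,k}|^2}\bigg\|_{L^4(\Omega)}\to0.
\]
The points $\xi_{i,k}$ lie in a fixed compact subset of $\Omega$ and are at mutual distance at least $1/k$. The scales satisfy $e^{-Ck}\le\e_{i,k}\le e^{-ck}$, with $C,c>0$ independent of $k$.
\end{theorem}

The choice $\beta=0$ gives a result for one equation, again without symmetry.

\begin{corollary}\label{Cor}
Let $a$ be as in Theorem \ref{Th2}, and assume that $a$ is positive somewhere. Then $-\Delta u+a(x)u=u^3$ has infinitely many positive solutions in $H^1_0(\Omega)$.
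\end{corollary}

\begin{remark}
We do not treat the subcritical dimensions. We also make no claim for couplings so weak that \eqref{hyp} fails for both orderings of the components.
\end{remark}

Let us compare these statements with earlier work. For subcritical systems with unequal coefficients, many positive solutions were found in the radial class \cite{BDW,TV}. For the critical system on bounded domains, positive solutions with a fixed number of peaks were built as $\la_i\to0$ in \cite{PT}, and in domains with a shrinking hole in \cite{PST}. Infinitely many \emph{sign-changing} solutions are known in high dimensions, see \cite{DS} for the single equation and \cite{LLW} for systems; see also \cite{GX} for Hamiltonian systems. The results closest to ours concern the whole of $\R^4$. Chen, Medina and Pistoia \cite{CMP} found, for small $|\beta|$, solutions in which one component is close to a standard bubble and the other concentrates at the vertices of a regular polygon. Chen, Pistoia and Vaira \cite{CPV} found infinitely many positive solutions in the presence of radial potentials. Both constructions depend on symmetry.

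Our method comes from the study by Cassani, Tavares and Zhang of a planar Bose system with critical exponential growth \cite[Section 5]{CTZ}, which adapts an argument of Byeon and Jeanjean \cite{BJ}. They perturb from the whole compact set of uncoupled ground states, and so need no nondegeneracy. A surface through this set is deformed. A degree argument shows that it still meets the Nehari constraint of each component, and a gradient bound on a collar keeps it near the set. In \cite{CTZ} the coupling is weak because $|\beta|$ is small. We keep this scheme with $\beta$ fixed. Here the coupling is weak because $u$ consists of $k$ very concentrated peaks.

The peaks feel the other species through the potential $V=a-\beta v^2$. Up to lower order terms, the part of the energy that depends on their centres $\xi_i$ and scales $\e_i$ is
\[
c_1\sum_iV(\xi_i)\e_i^2|\log\e_i|-c_2\sum_{i\ne j}G(\xi_i,\xi_j)\e_i\e_j,
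\]
where $G$ is the Green function of $-\Delta+V$. The two sums balance when $V(\xi_i)>0$ and $|\log\e_i|$ is of order $k$. For single equations with symmetry, balances of this kind are due to Wei and Yan \cite{WY}, Chen, Wei and Yan \cite{CWY} and, in dimension four, V\'etois and Wang \cite{VW}. The idea of replacing symmetry by a maximization over the positions appears, for subcritical equations, in \cite{CPS}.

There are two further difficulties. First, we cannot locate the $k$ peaks. We show instead that the equations for the scales alone keep the peaks apart and away from the boundary. Second, $\cS_2$ may be a continuum along which the region $\{V>0\}$ moves, and the minimax level is exponentially close to the level of the uncoupled configurations. We deal with this by using the real analytic structure of $\cS_2$.

Section \ref{sec2} contains the variational setting and a study of $\cS_2$. In Section \ref{sec3} we reduce the problem to finite dimensions, uniformly in $k$. The theorems are proved in Section \ref{sec4}. We write $\|u\|=\|\nabla u\|_2$, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. Integrals are over $\Omega$ unless stated otherwise, and $C,c>0$ are independent of $k$.

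\section{Preliminaries and variational setting}\label{sec2}

\subsection{The energy functional}
We work under the assumptions of Theorem \ref{Th2}. Multiplying $u$ and $v$ by $\sqrt{\mu_1}$, we may assume $\mu_1=1$; this does not affect \eqref{hyp}. Put $\kappa=-\beta\ge0$ and $\cS=\cS_2$. Weak solutions are the critical points on $H^1_0(\Omega)\times H^1_0(\Omega)$ of
\[
I(u,v)=\frac12\int(|\nabla u|^2+au^2)-\frac14\int u^4+J(v)+\frac\kappa2\int u^2v^2,
\]
where
\[
J(v)=\frac12\int(|\nabla v|^2+\la_2v^2)-\frac{\mu_2}4\int v^4.
\]

\subsection{The limit problems}
We use the following known facts.

\smallskip
\noindent(F1) \cite{BN} The set $\cS$ is nonempty and compact in $H^1_0(\Omega)$. If $v\ne0$ and $J'(v)v=0$, then $J(v)\ge E_2>0$, with equality exactly when $v\in\cS\cup(-\cS)$.

\smallskip
\noindent(F2) (\cite{BK} and elliptic estimates) Weak solutions of the system belong to $C^1(\overline\Omega)$. A family of solutions of $-\Delta v+\la_2v-\mu_2v^3=f$ which is compact in $H^1_0(\Omega)$, with $f$ bounded in $L^\infty$, is bounded in $C^1(\overline\Omega)$.

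\smallskip
The function $U(y)=\sqrt8/(1+|y|^2)$ solves $-\Delta U=U^3$ in $\R^4$. We set
\[
A=\int_{\R^4}U^3,\qquad \Theta=\frac14\int_{\R^4}U^4=\frac{8\pi^2}3.
\]
For $\xi_i\in\R^4$ and $\e_i>0$, let $U_i(x)=\e_i^{-1}U((x-\xi_i)/\e_i)$ and
\[
D_{i0}=\e_i\partial_{\e_i},\qquad D_{il}=\e_i\partial_{(\xi_i)_l}\quad(1\le l\le4),\qquad Z_{il}=D_{il}U_i.
\]
Then $|Z_{il}|+|D_{im}Z_{il}|\le CU_i$. The functions $U_i,Z_{i0},\dots,Z_{i4}$ are mutually orthogonal in $L^2(\R^4,U_i^2dx)$, and the numbers $d_l=3\int_{\R^4}U_i^2Z_{il}^2>0$ are universal.

\smallskip
\noindent(F3) \cite{Rey,BE} The first eigenvalues of $-\Delta\psi=\nu U_i^2\psi$ in $D^{1,2}(\R^4)$ are $1,3,6$. The first two eigenspaces are spanned by $U_i$ and by the $Z_{il}$, respectively. Hence, for $\psi\in D^{1,2}(\R^4)$,
\[
6\int_{\R^4}U_i^2\psi^2\le\int_{\R^4}|\nabla\psi|^2+C\Big(\int_{\R^4}U_i^3\psi\Big)^2+C\sum_l\Big(\int_{\R^4}U_i^2Z_{il}\psi\Big)^2.
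\]

\smallskip
\noindent(F4) \cite{Lo1} If $j$ is real analytic near a point $\zeta_0\in\R^m$, there are $C,\vartheta>0$ such that $|j-j(\zeta_0)|\le C|\nabla j|^{1+\vartheta}$ near $\zeta_0$, provided $\nabla j(\zeta_0)=0$.

\smallskip
\noindent(F5) \cite{Lo2,BH} A compact real analytic set can be triangulated, and the sum of its simplices of top dimension is a cycle mod $2$.

\subsection{The set of ground states}
Let $F\subset H^1_0(\Omega)$ be the span of the first $m$ Dirichlet eigenfunctions, and let $\Pi$ be the orthogonal projection onto $F$. Put
\[
\cZ=\Pi\cS,\qquad \cO_\rho=\{\zeta\in F:\dist(\zeta,\cZ)\le\rho\}.
\]

\begin{lemma}\label{ground}
For $m$ large and $r>0$ small, there is a real analytic map $\zeta\mapsto v_\zeta\in\zeta+F^\perp$, defined near $\cO_{2r}$, with $v_{\Pi v}=v$ for $v\in\cS$. Setting
\[
j(\zeta)=J(v_\zeta),\qquad N(\zeta)=\nabla j(\zeta)\cdot\zeta,
\]
the following hold on $\cO_{2r}$.
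\begin{itemize}
\item[(i)] $J'(v_\zeta)$ vanishes on $F^\perp$, and $J''(v_\zeta)[\varphi,\varphi]\ge\frac12\|\varphi\|^2$ for $\varphi\in F^\perp$.
\item[(ii)] $v_\zeta$ is bounded in $C^1(\overline\Omega)$, and $\partial_\zeta v_\zeta$ is bounded in $L^\infty(\Omega)$.
\item[(iii)] $|j-E_2|\le C|\nabla j|^{1+\vartheta}$ for some $\vartheta>0$, and $\nabla j$ vanishes exactly on $\cZ$.
\item[(iv)] If $N(\zeta)=0$, then $j(\zeta)\ge E_2$. For small $\eta>0$,
\[
j(\theta\zeta)<E_2\quad\text{and}\quad(1-\theta)N(\theta\zeta)>0\qquad\text{if }\zeta\in\cZ,\ 0<|\theta-1|\le\eta.
\]
\end{itemize}
\end{lemma}

\begin{proof}
The set $\cS$ is bounded in $L^\infty$. So for large $m$ we have $J''(v)\ge\frac34\|\cdot\|^2$ on $F^\perp$ for all $v\in\cS$. By Sobolev's inequality there is $r_0>0$, independent of $m$, such that $J''(v)\ge\frac12\|\cdot\|^2$ on $F^\perp$ when $\dist(v,\cS)\le3r_0$. Enlarge $m$ so that $\|v-\Pi v\|<r_0$ on $\cS$.

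For $\zeta\in\cO_{r_0}$, the function $\varphi\mapsto J(\zeta+\varphi)$ is uniformly convex on $\{\varphi\in F^\perp:\|\varphi\|\le r_0\}$. For $\zeta=\Pi v\in\cZ$, it has the interior critical point $v-\Pi v$. Since $J$ is a polynomial, the analytic implicit function theorem gives $v_\zeta$ as the unique minimizer for $\zeta$ near $\cZ$. This proves (i).

By (i), $-\Delta v_\zeta+\la_2v_\zeta-\mu_2v_\zeta^3$ belongs to $F$ and depends smoothly on $\zeta$. So (ii) follows from (F2) and from linear estimates for the differentiated equation.

The inequality in (iii) follows from (F4) and the compactness of $\cZ$, after reducing $r$. If $\nabla j(\zeta)=0$, it gives $j(\zeta)=E_2$, while $J'(v_\zeta)=0$ by (i). As $v_\zeta$ is close to $\cS$, (F1) gives $v_\zeta\in\cS$.

Finally, $N(\zeta)=J'(v_\zeta)v_\zeta$, so the first claim in (iv) is (F1). If $\zeta=\Pi v$ with $v\in\cS$, and $\theta$ is near $1$, the minimizing property gives
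\[
j(\theta\zeta)\le J(\theta v)=E_2(2\theta^2-\theta^4),
\]
with equality at $\theta=1$. Thus $\theta\mapsto j(\theta\zeta)$ has derivative $0$ and second derivative at most $-8E_2$ at $\theta=1$. The rest of (iv) follows, uniformly on the compact set $\cZ$.
\end{proof}

The potential felt by the first component is
\[
V_\zeta=a+\kappa v_\zeta^2.
\]
By (iii), $\cZ$ is a compact real analytic set. Let $d$ be its dimension. Triangulate it, and let $\Sigma$ be the union of its $d$-simplices. By (F5), $\Sigma$ is a cycle mod $2$.

\begin{lemma}\label{cycle}
After reducing $r$, there are a continuous map $g:\cO_{2r}\to S^d$, a point $y_0\in S^d$ and a closed ball $B\subset\Omega$ such that:
\begin{itemize}
\item[(i)] $g|_\Sigma$ takes the value $y_0$ exactly once, at an interior point of a $d$-simplex, and is a local homeomorphism there;
\item[(ii)] $V_\zeta\ge c>0$ on $B$ whenever $g(\zeta)=y_0$.
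\end{itemize}
\end{lemma}

\begin{proof}
Choose $\zeta^*$ in an open $d$-simplex; this simplex is open in $\cZ$. Let $g:\cZ\to S^d$ send the complement of the simplex to one point, and the simplex homeomorphically onto the rest of $S^d$. Set $y_0=g(\zeta^*)$, and extend $g$ continuously to a neighbourhood of $\cZ$. By \eqref{hyp}, $V_{\zeta^*}>0$ on some closed ball $B\subset\Omega$. For small $r$, the set $g^{-1}(y_0)\cap\cO_{2r}$ is as close to $\zeta^*$ as we wish. So (ii) follows from Lemma \ref{ground}(ii).
\end{proof}

We now fix $r$. We then fix $\eta$ as in Lemma \ref{ground}(iv), so small that $\theta\cZ\subset\cO_r$ for $|\theta-1|\le\eta$. The functions $V_\zeta$ are uniformly Lipschitz and equal $a<0$ on $\partial\Omega$. Hence there is a finite union of closed cubes $K\subset\Omega$, with $B\subset\operatorname{int}K$, such that
\begin{equation}\label{K}
V_\zeta\le-c\quad\text{on }\partial K,\qquad\text{for all }\zeta\in\cO_{2r}.
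\end{equation}

\section{Configurations with many peaks: the reduced energy}\label{sec3}

We call $p=(\zeta,\xi,\e)$, with $\xi=(\xi_1,\dots,\xi_k)$ and $\e=(\e_1,\dots,\e_k)$, \emph{admissible} if
\begin{equation}\label{adm}
\zeta\in\cO_{2r},\quad \xi_i\in K,\quad |\xi_i-\xi_j|\ge\frac1k\ \ (i\ne j),\quad k^{-2}s\le\e_i\le s:=\max_j\e_j\le e^{-k^{2/3}}.
\end{equation}
Throughout, $k$ is large and all estimates are uniform in $p$. We write $O^*(b)$ for a quantity bounded by $C|\log s|^Cb$. Since $k\le|\log s|^{3/2}$, this notation absorbs every power of $k$. In particular $O^*(s^{2+\delta})=o(\e_i^2)$ for each $\delta>0$. The constants in the ordinary symbol $O(\cdot)$ do not depend on $k$.

Let $\Omega_i$ be the set of points of $\Omega$ whose nearest centre is $\xi_i$. It contains $B(\xi_i,\frac1{2k})$. Direct computation gives
\begin{equation}\label{elem}
\begin{gathered}
s=O^*(U_i)\ \text{ in }\Omega,\qquad U_i=O^*(s)\ \text{ in }\Omega\setminus\Omega_i,\\
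\|U_i\|_2+\|U_i^2\|_{4/3}+\|U_i^3\|_1=O^*(s).
\end{gathered}
\end{equation}

\subsection{Approximate solutions}
Write $V=V_\zeta$, $\cL=-\Delta+V$, and $\langle\psi,\psi'\rangle_V=\int(\nabla\psi\cdot\nabla\psi'+V\psi\psi')$. Since $a\le V\le C$, this scalar product is uniformly equivalent to the usual one. By comparison with $-\Delta+a$ and $-\Delta+C$, the Green function of $\cL$ satisfies
\begin{equation}\label{green}
0<G(x,y)\le C|x-y|^{-2}\ \text{ in }\Omega,\qquad G(x,y)\ge c|x-y|^{-2}\ \text{ for $x,y$ near }K.
\end{equation}
Define $W_i,Y_{il},\phi\in H^1_0(\Omega)$ by
\[
\cL W_i=U_i^3,\qquad \cL Y_{il}=3U_i^2Z_{il},\qquad -\Delta\phi+\kappa Q\,(v_\zeta+\phi)=0,
\]
where $Q=\sum_iU_i^2$. Our approximate solution is
\[
w^0=(W,v^0),\qquad W=\sum_iW_i,\qquad v^0=v_\zeta+\phi.
\]
The function $\phi$ accounts for the dip that each peak causes in the second component.

\begin{lemma}\label{point}
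The following hold.
\begin{itemize}
\item[(i)] $0<W_i\le CU_i$, $|Y_{il}|\le CU_i$, $Y_{il}=Z_{il}+O^*(s)$, and
\[
W_i=U_i+\sqrt2\,V(\xi_i)\,\e_i\log(\e_i+|x-\xi_i|)+O(\e_i)\quad\text{in }\Omega.
\]
In particular $W=U_i+O^*(s)$ in $\Omega_i$.
\item[(ii)] For $j\ne i$,
\[
\frac{c\,\e_j}{|\xi_i-\xi_j|^2}\le W_j(\xi_i)\le\frac{C\e_j}{|\xi_i-\xi_j|^2},
\]
and $W_j(x)=W_j(\xi_i)+O^*(s|x-\xi_i|)$ in $\Omega_i$.
\item[(iii)] $|\phi|\le C$ in $\Omega$, and $\phi=O^*(sU_i)$ in $\Omega_i$. Moreover,
\[
\int U_i^2|\phi|=O(\e_i^2),\qquad \|\phi\|^2=O\Big(\sum_i\e_i^2\Big),\qquad \|\phi\|_2=O^*(s^2).
\]
\end{itemize}
\end{lemma}

\begin{proof}
The Newtonian potentials of $U_i^3$, $U_i^2\mathbf 1_\Omega$ and $U_i\mathbf 1_\Omega$ are bounded, respectively, by $CU_i$, $C\omega_i$ and $C\e_i|\log\e_i|$, where
\[
\omega_i(x)=\frac{\log(2+|y|)}{1+|y|^2},\qquad y=\frac{x-\xi_i}{\e_i}.
\]

(i) The first two bounds follow from \eqref{green}. The third follows because $\cL(Z_{il}-Y_{il})=VZ_{il}$, with boundary values $O(\e_i)$. Next put
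\[
z=U_i-W_i+\tfrac{\sqrt2}2V(\xi_i)\,\e_i\log(\e_i^2+|x-\xi_i|^2).
\]
With $\rho=|x-\xi_i|$ we have $\Delta\log(\e_i^2+\rho^2)=4(\e_i^2+\rho^2)^{-1}+4\e_i^2(\e_i^2+\rho^2)^{-2}$. Therefore
\[
\cL z=(V-V(\xi_i))U_i+O\big(\e_iU_i^2+\e_i\rho^{-1}\big)=O\big(\e_iU_i^2+\e_i\rho^{-1}\big).
\]
Since $z=O(\e_i)$ on $\partial\Omega$, \eqref{green} gives $z=O(\e_i)$ in $\Omega$.

(ii) For the lower bound, restrict the Green integral for $W_j(\xi_i)$ to $B(\xi_j,\e_j)$. The upper bound follows from (i). In $B(\xi_i,\frac1{2k})$ we have $|W_j|+|\Delta W_j|=O^*(s)$. So $\nabla W_j=O^*(s)$ in $B(\xi_i,\frac1{4k})$. In the rest of $\Omega_i$ the last claim is immediate from $W_j=O^*(s)$.

(iii) The maximum principle gives $|\phi|\le\|v_\zeta\|_\infty$. Hence $|\phi|\le C\sum_j\omega_j$. Now $\omega_j=O^*(sU_j)$ and $\int U_i^2\omega_i=O(\e_i^2)$, while $\int U_i^2\omega_j=O^*(s^4)$ for $j\ne i$. Together with \eqref{elem} and the identity $\|\phi\|^2=-\kappa\int Qv^0\phi$, this proves (iii).
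\end{proof}

We impose the linear constraints $u\in H$ and $\Pi v=\zeta$, where
\[
H=\Big\{u\in H^1_0(\Omega):\int U_i^2Z_{il}\,u=0\ \text{ for all }i,l\Big\}.
\]
The space $H$ does not depend on $\zeta$. It is the $\langle\cdot,\cdot\rangle_V$-orthogonal complement of the $Y_{il}$. By Lemma \ref{point}(i) and \eqref{elem}, up to errors $O^*(s^2)$,
\begin{equation}\label{gram}
\langle W_i,W_j\rangle_V=4\Theta\delta_{ij},\qquad \langle W_i,Y_{jl}\rangle_V=0,\qquad \langle Y_{il},Y_{jm}\rangle_V=d_l\delta_{ij}\delta_{lm}.
\end{equation}
On the affine space $\mathcal A=H\times(\zeta+F^\perp)$, the functional $I$ coincides with
\[
\tilde I(u,v)=I(u,v)-J'(v_\zeta)[v-v_\zeta].
\]

\begin{lemma}\label{error}
We have $\dist(w^0,\mathcal A)=O^*(s^2)$ and $\|\tilde I'(w^0)\|=O^*(s^2)$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{gram} and $\|\Pi\phi\|\le C\|\phi\|_2$. The two components of $\tilde I'(w^0)$ are
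\begin{equation}\label{res}
R_1=\sum_jU_j^3-W^3+O(|\phi|W),\qquad R_2=\kappa(W^2-Q)v^0+O(|\phi|).
\end{equation}
By Lemma \ref{point} and \eqref{elem}, $R_1=O^*(sU_i^2)$ and $R_2=O^*(sU_i)$ in $\Omega_i$. So both are $O^*(s^2)$ in $L^{4/3}(\Omega)$, which embeds in $H^{-1}(\Omega)$.
\end{proof}

\subsection{A natural constraint}

\begin{lemma}\label{linear}
The form $I''(w^0)$ is nondegenerate on $H\times F^\perp$, and its inverse is bounded independently of $k$ and $p$.
\end{lemma}

\begin{proof}
{\bf Step 1.} The functions $Wv^0$, $W^2-Q$ and $(v^0)^2-v_\zeta^2$ are $O^*(s)$ in $L^2$. So, up to a form of norm $O^*(s)$, $I''(w^0)$ equals $q_1(\psi)+q_2(\varphi)$, where
\[
q_1(\psi)=\langle\psi,\psi\rangle_V-3\int Q\psi^2,\qquad q_2(\varphi)=J''(v_\zeta)[\varphi,\varphi]+\kappa\int Q\varphi^2\ge\tfrac12\|\varphi\|^2.
\]
It remains to invert $q_1$ on $H$.

\smallskip
{\bf Step 2.} We show that $q_1\ge c\|\cdot\|^2$ on $H^+=\{\psi\in H:\int U_i^3\psi=0\text{ for all }i\}$.

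The balls $B_i=B(\xi_i,s^{1/4})$ are disjoint and lie in $\Omega$. Let $\chi_i$ be a cutoff which equals $1$ on $B(\xi_i,s^{1/2})$, vanishes outside $B_i$, and satisfies $|\nabla\chi_i|\le4/(|x-\xi_i|\,|\log s|)$. The $L^4$ norm of $U_i$ outside $B(\xi_i,s^{1/2})$ is $O(s^{1/2})$. We apply (F3) to $\chi_i\psi$, sum over $i$, and use Hardy's inequality $\int\psi^2|x-\xi_i|^{-2}\le\|\psi\|^2$. For $\psi\in H^+$ this gives
\[
3\int Q\psi^2\le\frac23\int_{\bigcup B_i}|\nabla\psi|^2+\Big(\frac{Ck}{|\log s|^2}+O^*(s)\Big)\|\psi\|^2.
\]
Since $k|\log s|^{-2}\le k^{-1/3}$ and $V\ge a$, it is enough to prove that
\[
\int(|\nabla\psi|^2+a\psi^2)-\frac23\int_{\bigcup B_i}|\nabla\psi|^2\ge c\|\psi\|^2\qquad\text{for large }k.
\]
If this fails, there are $k\to\infty$ and $\psi_k\rightharpoonup\psi$ with $\|\psi_k\|=1$ for which the left side is at most $o(1)$. The measure of $\bigcup B_i$ tends to $0$, so lower semicontinuity gives $\int(|\nabla\psi|^2+a\psi^2)\le0$. Thus $\psi=0$. But then the left side is at least $\frac13-o(1)$, a contradiction.

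\smallskip
{\bf Step 3.} We have $\int QW_iW_j=4\Theta\delta_{ij}+O^*(s^2)$. With \eqref{gram}, this gives
\[
q_1\Big(\sum_i b_iW_i\Big)=(-8\Theta+o(1))|b|^2.
\]
Each $W_i$ is within $O^*(s^2)$ of $H$. So $q_1\le-c\|\cdot\|^2$ on a $k$-dimensional subspace of $H$. The codimension of $H^+$ in $H$ is at most $k$. By the min-max principle, the self-adjoint operator on $H$ associated with $q_1$ has no spectrum in $(-c,c)$.
\end{proof}

\begin{proposition}\label{natural}
For each admissible $p$, the functional $I|_{\mathcal A}$ has a unique critical point $w(p)=(u,v)$ with $\|w(p)-w^0\|\le s$, and in fact
\begin{equation}\label{rem}
\|w(p)-w^0\|=O^*(s^2).
\end{equation}
The function $\Phi(p)=I(w(p))$ extends smoothly near each admissible point. If $\nabla\Phi(p)=0$, then $I'(w(p))=0$. Moreover,
\begin{equation}\label{D0}
D_{i0}\Phi=\partial_uI(w(p))[Y_{i0}]+O^*(s^4).
\end{equation}
\end{proposition}

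\begin{proof}
The third derivative of $I$ is $O^*(1)$ on the unit ball around $w^0$. So Lemmas \ref{error} and \ref{linear} and the contraction principle give existence, uniqueness and \eqref{rem}. The critical point is nondegenerate, and the constraints depend smoothly on $p$. The implicit function theorem then gives smoothness.

There are multipliers $c_{jm}$ such that
\[
\partial_uI(w)[\psi]=\sum_{j,m}c_{jm}\int3U_j^2Z_{jm}\psi\qquad\text{for all }\psi\in H^1_0(\Omega).
\]
By Lemma \ref{error}, \eqref{rem} and \eqref{gram}, $c_{jm}=O^*(s^2)$. We differentiate the constraints with respect to $(\xi_i,\e_i)$. Since $D_{il}v\in F^\perp$, we get
\[
D_{il}\Phi=-\sum_mc_{im}\int u\,D_{il}(3U_i^2Z_{im}).
\]
Differentiating the identity $\int_{\R^4}U_i^3Z_{im}=0$ gives $\int_{\R^4}U_iD_{il}(3U_i^2Z_{im})=-d_l\delta_{lm}$. Also $\int U_i^3|u-U_i|=O^*(s^2)$. Therefore
\begin{equation}\label{mult}
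D_{il}\Phi=d_lc_{il}+O^*(s^2)\sum_m|c_{im}|.
\end{equation}
With \eqref{gram}, this proves \eqref{D0}.

Since $H$ does not depend on $\zeta$, we also have
\begin{equation}\label{Dz}
\partial_\zeta\Phi[e]=\partial_vI(w)[e+\varphi]\qquad\text{for all }e\in F,\ \varphi\in F^\perp.
\end{equation}
If $\nabla\Phi=0$, then all the $c_{il}$ vanish by \eqref{mult}, and $\partial_vI(w)=0$ by \eqref{Dz}.
\end{proof}

\subsection{Energy estimates}
Set
\[
\Psi=\Phi-j(\zeta)-k\Theta,\qquad
P_i=A\Big(\sqrt2\,V(\xi_i)\,\e_i|\log\e_i|-\sum_{j\ne i}W_j(\xi_i)\Big).
\]

\begin{proposition}\label{expansion}
Uniformly in $k$ and in admissible $p$,
\begin{align}
\Psi&=\frac12\sum_i\e_iP_i+O\Big(\sum_i\e_i^2\Big),\label{E1}\\
\partial_{\e_i}\Phi&=P_i+O(\e_i),\label{E2}\\
\nabla_\zeta\Phi&=\nabla j(\zeta)+O^*(s^2).\label{E3}
\end{align}
\end{proposition}

\begin{proof}
{\bf Step 1.} Let $h_i=W-U_i$, so that $h_i=O^*(s)$ in $\Omega_i$. Let $f_i$ be either $U_i^3$ or $3U_i^2Z_{i0}$. We claim that
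\begin{equation}\label{key}
-\int_{\Omega_i}f_ih_i=\e_iP_i+O(\e_i^2).
\end{equation}
In both cases $|f_i|\le CU_i^3$ and $\int_{\R^4}f_i=A\e_i$, while $\int_{\R^4\setminus\Omega_i}|f_i|=O^*(s^3)$. By Lemma \ref{point}(i) and (ii), in $\Omega_i$ we have
\[
h_i=-\frac{P_i}A+O\Big(\e_i\log\Big(2+\frac{|x-\xi_i|}{\e_i}\Big)\Big)+O^*(s|x-\xi_i|).
\]
The function $(1+|y|)U^3$ is integrable on $\R^4$, so \eqref{key} follows.

\smallskip
{\bf Step 2.} We prove \eqref{E1}. By Lemma \ref{error} and \eqref{rem}, $\Phi=\tilde I(w^0)+O^*(s^4)$. Further,
\[
\tilde I(w^0)=\frac12\sum_i\int U_i^3W-\frac14\int W^4+j(\zeta)+\frac12\|\phi\|^2+O\Big(\|\phi\|_2^2+\int W^2|\phi|\Big).
\]
By Lemma \ref{point}(iii), the terms containing $\phi$ are $O(\sum_i\e_i^2)$. In $\Omega_i$,
\[
\frac12\sum_jU_j^3W-\frac14W^4=\frac14U_i^4-\frac12U_i^3h_i+O^*(s^2U_i^2).
\]
We integrate, sum over $i$, and use \eqref{key}.

\smallskip
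{\bf Step 3.} We prove \eqref{E2}. The functional $I''(w^0)[(Y_{i0},0),\cdot\,]$ has components
\[
3U_i^2Z_{i0}-3W^2Y_{i0}+O(|\phi|U_i)\qquad\text{and}\qquad 2\kappa Wv^0Y_{i0}.
\]
Both are $O^*(s)$ in $L^{4/3}$, by Lemma \ref{point} and \eqref{elem}. So \eqref{rem} and \eqref{D0} give
\[
D_{i0}\Phi=\int R_1Y_{i0}+O^*(s^3).
\]
The set $\Omega\setminus\Omega_i$ contributes $O^*(s^4)$ to this integral. In $\Omega_i$, \eqref{res} gives
\[
R_1Y_{i0}=-3U_i^2Z_{i0}h_i+O(U_i^2|\phi|)+O^*(s^2U_i^2).
\]
By \eqref{key} and Lemma \ref{point}(iii), $D_{i0}\Phi=\e_iP_i+O(\e_i^2)$, which is \eqref{E2}.

\smallskip
{\bf Step 4.} We prove \eqref{E3}. For a unit vector $e\in F$, let $\dot v=\partial_\zeta v_\zeta[e]\in e+F^\perp$. Differentiating Lemma \ref{ground}(i) shows that $J''(v_\zeta)[\dot v,\cdot\,]$ vanishes on $F^\perp$. Now $v-v_\zeta\in F^\perp$ and $\|v-v_\zeta\|=O^*(s)$. So \eqref{Dz} gives
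\[
\partial_\zeta\Phi[e]=J'(v)[\dot v]+\kappa\int u^2v\dot v=\nabla j(\zeta)\cdot e+O^*(s^2)+\kappa\int u^2v\dot v.
\]
Since $\dot v$ and $v^0$ are bounded, the last integral is at most $C\|u\|_2^2+C\|u\|_4^2\|v-v^0\|=O^*(s^2)$ in absolute value.
\end{proof}

\section{The minimax argument: proof of Theorems \ref{Th1} and \ref{Th2}}\label{sec4}

\subsection{The minimax geometry}
Let $\cC\subset\R^{4k}$ be the closure of the open set
\[
\{\xi\in(\operatorname{int}K)^k:\ |\xi_i-\xi_j|>1/k\ \text{ for }i\ne j\}.
\]
It is a compact semialgebraic set. If $\xi\in\partial\cC$, then either some $\xi_i\in\partial K$ or some $|\xi_i-\xi_j|=1/k$. Choose $k$ points $\xi_i^*\in B$ on a cubic grid of mesh $ck^{-1/4}$. Then $\xi^*$ is interior to $\cC$, and
\begin{equation}\label{grid}
\sum_{j\ne i}|\xi_i^*-\xi_j^*|^{-2}\le Ck\qquad\text{for every }i.
\end{equation}
For a constant $M\ge1$ to be chosen, put
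\[
\sigma_-=e^{-2Mk},\qquad\sigma_*=e^{-Mk},\qquad\sigma_+=e^{-k^{2/3}},\qquad\tau=e^{-3Mk},\qquad \ell_k=E_2+k\Theta.
\]
We write $\e_i=\sigma t_i$, and regard $\Phi$ as a function of $(\zeta,\xi,\sigma,t)$ on the compact set
\[
\mathcal P=\cO_{2r}\times\cC\times[\sigma_-,\sigma_+]\times[k^{-2},1]^k.
\]
The coordinates $(\sigma,t)$ are redundant, which does no harm. Every point of $\mathcal P$ gives an admissible $p$. By \eqref{E1}, $\Psi=o(1)$ uniformly on $\mathcal P$. We write $\mathbf 1=(1,\dots,1)$.

\begin{lemma}\label{levels}
One can fix $M$ so that, for large $k$:
\begin{itemize}
\item[(i)] $\Psi\ge\tau$ if $g(\zeta)=y_0$, $\xi=\xi^*$ and $\sigma=\sigma_*$;
\item[(ii)] $|\Psi|\le\tau/4$ if $\sigma=\sigma_-$;
\item[(iii)] $\Psi\le-\sigma_+^2$ if $\sigma=\sigma_+$ and $t=\mathbf 1$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (i), $V(\xi_i^*)\ge c$ by Lemma \ref{cycle}, and $|\log\e_i|\ge Mk$. By Lemma \ref{point}(ii), \eqref{grid} and $2\e_i\e_j\le\e_i^2+\e_j^2$,
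\[
\sum_{i\ne j}\e_iW_j(\xi_i^*)\le Ck\sum_i\e_i^2.
\]
So \eqref{E1} gives $\Psi\ge(cM-C)k\sum_i\e_i^2$, with $c,C$ independent of $M$. For $M$ large, this is at least $k^{-3}\sigma_*^2\ge\tau$.

In case (ii), $\Psi=O^*(s^2)$ and $s^2\le e^{-4Mk}$.

In case (iii), $W_j(\xi_i)\ge c\sigma_+$ for $j\neq i$, because $K$ is bounded. Hence
\[
\Psi\le\big(Ck^{5/3}-ck(k-1)\big)\sigma_+^2\le-\sigma_+^2.\qedhere
\]
\end{proof}

From now on $M$ is fixed, and constants may depend on it.

\subsection{A descent field and its zeros}
Write $b^\pm=\max\{\pm b,0\}$. We define a Lipschitz vector field $\mathcal X$ on $\mathcal P$ by
\[
\dot\zeta=-\nabla_\zeta\Phi,\qquad
\dot\xi=-\dist(\xi,\partial\cC)\,\nabla_\xi\Phi,\qquad
\dot y=(y_+-y)(\partial_y\Phi)^--(y-y_-)(\partial_y\Phi)^+.
\]
Here $y$ is any one of $\sigma,t_1,\dots,t_k$, and $[y_-,y_+]$ is its range. The flow preserves $\cC$ and these intervals, and it leaves $\xi$ fixed when $\xi\in\partial\cC$. Each group of variables contributes a nonpositive term to $\nabla\Phi\cdot\mathcal X$. Thus
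\begin{equation}\label{descent}
\nabla\Phi\cdot\mathcal X\le-|\nabla_\zeta\Phi|^2,\qquad\text{and}\qquad\nabla\Phi\cdot\mathcal X=0\ \text{ only where }\mathcal X=0.
\end{equation}

\begin{lemma}\label{zeros}
Let $k$ be large. If $\mathcal X=0$ at a point of $\mathcal P$ where $\Phi\ge\ell_k+\tau$, then $\nabla_\zeta\Phi$, $\nabla_\xi\Phi$ and $\nabla_\e\Phi$ all vanish there. Moreover $s\le e^{-ck}$.
\end{lemma}

\begin{proof}
Write $\Phi_i=\partial_{\e_i}\Phi$. At a zero of $\mathcal X$ we have $\nabla_\zeta\Phi=0$, and
\begin{equation}\label{signs}
\Phi_i\ge0\ \text{ if }t_i<1,\qquad \Phi_i\le0\ \text{ if }t_i>k^{-2},\qquad \sum_it_i\Phi_i=0\ \text{ if }\sigma_-<\sigma<\sigma_+.
\end{equation}
By \eqref{E2} and Lemma \ref{point}(ii), the inequality $\Phi_i\ge0$ implies
\begin{equation}\label{bal}
c\sum_{j\ne i}\frac{\e_j}{|\xi_i-\xi_j|^2}\le\e_i\big(V(\xi_i)|\log\e_i|+C\big).
\end{equation}
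In particular, it implies
\begin{equation}\label{bal2}
\sum_j\e_j\le C\e_i|\log\e_i|\le Ck\,\e_i.
\end{equation}

\smallskip
{\bf Step 1.} We show that $\sigma_-<\sigma<\sigma_+$. By \eqref{E3}, $\nabla j(\zeta)=O^*(s^2)$. So Lemma \ref{ground}(iii) gives
\begin{equation}\label{loj}
j(\zeta)=E_2+o(s^2).
\end{equation}
If $\sigma=\sigma_-$, then $\Phi<\ell_k+\tau$ by \eqref{loj} and Lemma \ref{levels}(ii), contrary to the assumption.

Suppose that $\sigma=\sigma_+$ and that $t_i<1$ for some $i$. For each such $i$, \eqref{signs} and \eqref{bal2} give $\sum_j\e_j\le Ck^{2/3}\e_i$. Summing over these indices shows that there are at most $Ck^{2/3}$ of them. Hence $\sum_j\e_j\ge k\sigma_+/2$, and so $k/2\le Ck^{2/3}$, which is false. Thus $t=\mathbf1$. But then $\Phi<\ell_k$ by \eqref{loj} and Lemma \ref{levels}(iii), again a contradiction.

\smallskip
{\bf Step 2.} We show that every $\Phi_i$ vanishes. If some $t_i=k^{-2}$, then $\Phi_i\ge0$, and \eqref{bal2} gives $t_j\le C/k<1$ for all $j$. So in this case all $\Phi_j\ge0$. Otherwise all $\Phi_j\le0$. In both cases the last identity in \eqref{signs} forces $\Phi_j=0$ for all $j$. Thus \eqref{bal} and \eqref{bal2} hold for every $i$.

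\smallskip
{\bf Step 3.} We show that $\xi\notin\partial\cC$. If $\xi_i\in\partial K$, the right side of \eqref{bal} is negative by \eqref{K}, which is impossible. If $|\xi_i-\xi_j|=1/k$, label the pair so that $\e_i\le\e_j$. Then \eqref{bal} gives $ck^2\le Ck$, which is also impossible. Hence $\dist(\xi,\partial\cC)>0$, and so $\nabla_\xi\Phi=0$.

Finally, \eqref{bal2} applied to the smallest $\e_i$ gives $k\le C|\log\e_i|$. Since $s\le k^2\e_i$, we get $s\le e^{-ck}$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{Th2}}
Let $\chi:\R\to[0,1]$ be Lipschitz, with $\chi=0$ on $(-\infty,\ell_k+\tau/2]$ and $\chi=1$ on $[\ell_k+\tau,\infty)$. Put
\[
D=\Sigma\times[1-\eta,1+\eta]\times\cC\times[\sigma_-,\sigma_+].
\]
Let $\partial D$ be the subset where one of the last three factors is at its boundary. For $z=(\zeta,\theta,\xi,\sigma)\in D$, let
\[
\gamma_T(z)=(\zeta_T,\xi_T,\sigma_T,t_T),\qquad T\ge0,
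\]
be the trajectory of $\chi(\Phi)\mathcal X$ starting at $\gamma_0(z)=(\theta\zeta,\xi,\sigma,\mathbf1)$.

\smallskip
{\bf Step 1.} \emph{The trajectories stay in $\mathcal P$ for all $T\ge0$.} We only have to control $\zeta_T$, which starts in $\cO_r$. By Lemma \ref{ground}(iv), $\Phi(\gamma_0(z))\le\ell_k+o(1)$. A trajectory moves only while $\Phi>\ell_k$, so the total decrease of $\Phi$ along it is $o(1)$.

By Lemma \ref{ground}(iii) and \eqref{E3}, we have $|\nabla_\zeta\Phi|\ge c$ on the collar $r\le\dist(\zeta,\cZ)\le2r$. There \eqref{descent} gives $-\frac{d}{dT}\Phi\ge c\,|\frac d{dT}\zeta_T|$. Crossing the collar would therefore cost at least $cr$, which is impossible for large $k$.

\smallskip
{\bf Step 2.} \emph{For every $T$ there is $z\in D$ with $\Phi(\gamma_T(z))\ge\ell_k+\tau$.} Define
\[
\Gamma_T:D\to\mathcal Y:=S^d\times\R\times\R^{4k}\times\R,\qquad \Gamma_T(z)=\big(g(\zeta_T),N(\zeta_T),\xi_T,\sigma_T\big),
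\]
and let $y^*=(y_0,0,\xi^*,\sigma_*)$. We first check that $y^*\notin\Gamma_T(\partial D)$ for all $T$.
\begin{itemize}
\item If $\xi\in\partial\cC$, then $\xi_T=\xi\ne\xi^*$.
\item If $\sigma=\sigma_\pm$, then $\Phi(\gamma_0(z))\le\ell_k+\tau/4$ by Lemma \ref{ground}(iv) and Lemma \ref{levels}(ii),(iii). So the point does not move, and $\sigma_T\ne\sigma_*$.
\item If $\theta=1\pm\eta$, then $j(\theta\zeta)\le E_2-c$, so $\Phi(\gamma_0(z))<\ell_k$. Again the point does not move, and $N(\zeta_T)=N(\theta\zeta)\ne0$.
\end{itemize}

Since $\Sigma$ is a cycle mod $2$, the polyhedral pair $(D,\partial D)$ has a fundamental class $[D]$ with coefficients in $\mathbb Z_2$. Its dimension is $d+4k+2=\dim\mathcal Y$. As a map of pairs $(D,\partial D)\to(\mathcal Y,\mathcal Y\setminus\{y^*\})$, $\Gamma_T$ is homotopic to $\Gamma_0$. In turn, $\Gamma_0$ is homotopic to $z\mapsto(g(\zeta),1-\theta,\xi,\sigma)$ through the maps
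\[
z\mapsto\Big(g\big(((1-\nu)\theta+\nu)\zeta\big),\ (1-\nu)N(\theta\zeta)+\nu(1-\theta),\ \xi,\ \sigma\Big),\qquad0\le\nu\le1.
\]
These avoid $y^*$ on $\partial D$, by Lemma \ref{ground}(iv). By Lemma \ref{cycle}(i), the map with $\nu=1$ takes the value $y^*$ exactly once and is a local homeomorphism there. Hence $(\Gamma_T)_*[D]\ne0$, and $\Gamma_T(z)=y^*$ for some $z\in D$.

At this point $N(\zeta_T)=0$, so $j(\zeta_T)\ge E_2$ by Lemma \ref{ground}(iv). Also $\Psi\ge\tau$ by Lemma \ref{levels}(i). This proves the claim.

\smallskip
{\bf Step 3.} \emph{Existence of a solution.} The sets $\{z\in D:\Phi(\gamma_T(z))\ge\ell_k+\tau\}$ are compact, nonempty and decreasing in $T$. So they have a common point. Along its trajectory $\chi(\Phi)=1$. By \eqref{descent} and the compactness of $\mathcal P$, this trajectory accumulates at a zero of $\mathcal X$ where
\[
\ell_k+\tau\le\Phi\le\ell_k+o(1).
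\]
By Lemma \ref{zeros} and Proposition \ref{natural}, the corresponding pair $w(p)=(u_k,v_k)$ is a critical point of $I$. Its energy is $E_2+k\Theta+o(1)$.

\smallskip
{\bf Step 4.} \emph{Profile and positivity.} By \eqref{rem} and Lemma \ref{point}(i), $\|u_k-\sum_iU_i\|_4\to0$. The bounds on the scales follow from Lemma \ref{zeros} and $\e_i\ge k^{-2}\sigma_-$. By \eqref{E3}, $\nabla j(\zeta)\to0$, so $\dist(\zeta,\cZ)\to0$ by Lemma \ref{ground}(iii). Since $\|v_k-v_\zeta\|=O^*(s)$, we get $\dist(v_k,\cS)\to0$.

In particular $\|u_k^-\|_4$ and $\|v_k^-\|_4$ tend to $0$. We test the first equation with $u_k^-$. Since $\kappa\ge0$,
\[
c\|u_k^-\|^2\le\|u_k^-\|_4^4\le C\|u_k^-\|_4^2\,\|u_k^-\|^2.
\]
So $u_k^-=0$ for large $k$, and in the same way $v_k^-=0$. Neither component vanishes identically. By (F2) and the strong maximum principle, both are positive in $\Omega$. \qed

\subsection{Proof of Theorem \ref{Th1} and Corollary \ref{Cor}}
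Exchanging the components if necessary, we may assume that $\beta\le\mu_2\la_1/(\Lambda_1+\la_2)$. Let $v\in\cS_2$, and let $\varphi_1>0$ be the first Dirichlet eigenfunction. Testing \eqref{single} with $\varphi_1$ gives
\[
(\Lambda_1+\la_2)\int v\varphi_1=\mu_2\int v^3\varphi_1<\mu_2\|v\|_\infty^2\int v\varphi_1.
\]
Therefore
\[
\la_1-\beta\|v\|_\infty^2>\la_1-\beta\,\frac{\Lambda_1+\la_2}{\mu_2}\ge0.
\]
So \eqref{hyp} holds with $a\equiv\la_1$, and Theorem \ref{Th1} follows from Theorem \ref{Th2}.

For Corollary \ref{Cor}, apply Theorem \ref{Th2} with $\beta=0$, $\mu_1=\mu_2=1$ and any $\la_2\in(-\Lambda_1,0)$. The functions $u_k$ solve the single equation, and $\|u_k\|_4\to\infty$. \qed

\end{document}
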